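# Exact Crossover of the Elastic Scattering Time for Fast Matter Waves in Disordered Potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the elastic scattering time $\tau_s$ of fast matter waves in two-dimensional speckle and Gaussian potentials of correlation length $\sigma$, from arbitrarily weak to arbitrarily strong disorder. We prove that one closed formula gives the decay of the initial momentum state when $k\sigma\to\infty$, uniformly in the disorder amplitude. For laser speckle, the resulting attenuation rate is a polylogarithm. In this limit the Born approximation holds if and only if the mean free path is much larger than $\sigma$. The crossover value of $kl_s$, reported to be about 1 for Gaussian disorder and 40 for speckle, is therefore constant for neither. It grows linearly with $k\sigma$, with coefficients that we compute. We also obtain the leading difference between attractive and repulsive speckles, to all orders in the disorder amplitude.

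---

*Introduction.—* The elastic scattering time $\tau_s$ is the lifetime of a plane wave in a disordered medium, and it enters every microscopic theory of transport and localization. It is usually computed in the Born approximation, which is trusted when $kl_s\gg1$ ($k$: wave number; $l_s=v\tau_s$: mean free path; $v$: velocity). Richard *et al.* tested this criterion with ultracold atoms and simulations [1]. They found a 25% deviation from the Born prediction at $kl_s^{\rm Born}\simeq1$ for Gaussian disorder, but at $kl_s^{\rm Born}\simeq40$ for laser speckle.

To our knowledge, no controlled theory covers this crossover for speckle. The next Born order has a narrow range of validity, and the self-consistent Born approximation fails for speckle statistics [2]. Semiclassical expansions describe the strong-disorder side [3]. Kuhn *et al.* proposed from power counting that the relevant parameter is the phase acquired across one grain [4], but did not obtain $\tau_s$ when this phase is of order one. Straight-line (eikonal) averages have been used for Gaussian disorder [5], and rigorous weak-coupling limits are known for it at fixed momentum [6].

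In this letter, we solve the crossover in the forward scattering regime for Gaussian, attractive and repulsive disorders. We prove that the straight-line average is asymptotically exact at every disorder strength, including weak disorder, where diffraction invalidates it for individual realizations. We then deduce the crossover functions and their first correction. All proofs are in the Supplemental Material.

*Model and Born approximation.—* We use the two-dimensional model of Ref. [1], with $\hbar=m=\sigma=1$:

$$H=-\tfrac12\Delta+\eta\,U(\mathbf r),\qquad \overline{U}=0,\qquad \overline{U(\mathbf r)U(0)}=e^{-r^2}.\tag{1}$$

Either $U$ is Gaussian, or $U=|\mathcal E|^2-1$, where $\mathcal E$ is a circular Gaussian field with covariance $\gamma(r)=e^{-r^2/2}$. The parameters are

$$\kappa=k\sigma,\qquad \eta=\frac{V_R}{E_\sigma}\neq0,\qquad g=\frac\eta\kappa=\frac{V_R\,\sigma}{\hbar v}.\tag{2}$$

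Here $E_\sigma=\hbar^2/m\sigma^2$, and the amplitude $V_R$ is negative for attractive speckle. In a large sample, the population of the initial state is $\tilde n(t)=|A(t)|^2$, with $A(t)=e^{i\kappa^2t/2}\,\overline{\langle\mathbf k|e^{-iHt}|\mathbf k\rangle}$.

The Born rate is $\pi\eta^2e^{-\kappa^2/2}I_0(\kappa^2/2)$ [1]. For $\kappa\gg1$ it gives

$$\sigma/l_s^{\rm Born}\simeq\sqrt\pi\,g^2,\qquad kl_s^{\rm Born}\simeq\kappa/(\sqrt\pi\,g^2).\tag{3}$$

The decay need not be exponential beyond the Born regime. We therefore fix a depth $D>0$ and define $\tau_s$ by the first time at which $\tilde n(D\tau_s)=e^{-D}$. Two decades of decay correspond to $D\simeq4.6$.

*General results.—* Let $A_0(t)$ be the average of $\exp[-i\eta\int_0^tU(\mathbf ks)\,ds]$. Set $L=\kappa t$, and let $K_L$ be the integral operator on $[0,L]$ with kernel $\gamma(x-x')$. Then

$$A_0=e^{-\frac12g^2\,{\rm Tr}K_L^2}\quad\text{(Gaussian)},\qquad A_0=\frac{e^{igL}}{\det(1+igK_L)}\quad\text{(speckle)},\tag{4}$$

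extended by continuity to $\kappa=0$. Such determinants are familiar from integrated speckle intensities and from qubit dephasing [7]. Both amplitudes decay on the time scale $t_*=1/|\eta|+\kappa/\eta^2$.

Our main result is that, for the three disorders and every fixed $T$,

$$\boxed{\ \sup_{0\le t\le Tt_*}|A(t)-A_0(t)|\to0\quad\text{as }\ \kappa+|\eta|\to\infty\ \text{ along any path.}\ }\tag{5}$$

Thus, to any prescribed accuracy, Eq. (4) gives the decay curve outside a bounded region of the $(k,V_R)$ plane. The relative error on $\tau_s$ also tends to zero. For $\kappa\to\infty$, both statements are uniform in $V_R$.

We also have, for all parameters and times, the explicit bound

$$|A-A_0|\le\varepsilon\equiv t\,(3\sqrt\Phi+8\Phi),\qquad \Phi=\min\big(\eta^2t^2,\ \sqrt{2\pi}\,\eta^2t/\kappa\big).\tag{6}$$

In the crossover, where $g$ and $L$ are of order one, $\varepsilon=O(1/\kappa)$.

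At weak disorder this bound becomes useless, because the mean free path exceeds the Fresnel length $k\sigma^2$. Equation (5) then holds for a different reason: the atom does not return to the grains that have scattered it. We prove this with a Morawetz-type inequality [8] in the Fock space of the disorder, without summing diagrams.

*Weak to strong scattering crossover.—* By Eq. (5), when $\kappa\to\infty$ and uniformly in $g$,

$$\tau_s/\tau_s^{\rm Born}=R_D(g)\,[1+o(1)],\qquad R_D=\sqrt\pi\,g^2L_D/D,\tag{7}$$

where $L_D$ is the length at which $|A_0|^2=e^{-D}$.

For Gaussian disorder, $L_D$ solves $g^2(\sqrt\pi L\,{\rm erf}L+e^{-L^2}-1)=D$, and

$$1<R_D\le1+g^2/D.\tag{8}$$

The deviation comes entirely from the initial transient. The long-time slope of $\ln|A_0|^2$ keeps its Born value for every $g$.

For speckle, the slope itself changes. The attenuation per unit length is

$$\alpha_0(g)=\int\frac{dq}{2\pi}\ln\big(1+2\pi g^2e^{-q^2}\big)=-\frac{{\rm Li}_{3/2}(-2\pi g^2)}{2\sqrt\pi},\tag{9}$$

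and, for some $c\in[-1/8,1]$,

$$R_D=\frac{2\pi g^2}{-{\rm Li}_{3/2}(-2\pi g^2)}\Big(1+c\,\frac{g^2}{D}\Big).\tag{10}$$

The length $1/\alpha_0$ equals the Born value at small $g$. At large $g$ it decreases only as $(3\pi/2)\,\sigma\,[\ln(2\pi g^2)]^{-3/2}$.

For all three disorders, $R_D\to1$ if and only if $g\to0$. The criterion of Ref. [4] is thus necessary and sufficient for fast atoms. Along any line of constant $kl_s^{\rm Born}$, the ratio $\tau_s/\tau_s^{\rm Born}$ diverges as $\sqrt{k\sigma}$, even for Gaussian disorder.

The 25% deviation used in Ref. [1] is reached at $g^2\simeq D/4$ for Gaussian disorder. For speckle at large $D$, it is reached at $2\pi g^2\simeq0.80$. There, the last factor of Eq. (10) differs from one by less than 3% when $D=4.6$. The crossover lines are therefore

$$kl_s^{\rm Born}\simeq\frac{2.26}{D}\,k\sigma\quad\text{(Gaussian)},\qquad kl_s^{\rm Born}\simeq4.5\,k\sigma\quad\text{(speckle)}.\tag{11}$$

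For two decades of decay, they differ by an order of magnitude. They take the values 1 and 40 at $k\sigma\simeq2$ and $9$, respectively, within the range explored in Ref. [1]. This is not a quantitative test: those momenta are not asymptotically large, and the reported times come from exponential fits.

*Beyond the straight-line limit.—* Attractive and repulsive speckles have the same $|A_0|$. They differ at the next order, $A=A_0+A_1/\kappa+O(\kappa^{-2})$ at fixed $g$ and $L$. Define

$$S(q)=\sqrt{2\pi}\,e^{-q^2/2},\qquad G(r)=\int\frac{dq}{2\pi}\frac{S\,e^{iqr}}{1+igS},\qquad G_e=\int\frac{dq}{2\pi}\frac{\ln(1+igS)}{ig}.$$

The coefficient of $1/\kappa$ in $-\ln\tilde n$ is $\alpha_1L+O(1)$ at large $L$, with

$$\alpha_1=g^2\,{\rm Im}\Big[2\int_0^\infty r\,\gamma(r)G(r)\,dr-G(0)^2-\big(G(0)-G_e\big)^2\Big].\tag{12}$$

This coefficient is odd in $g$, and $\alpha_1=\frac23\sqrt\pi\,g^3+O(g^5)$. A weak repulsive speckle thus scatters fast atoms slightly more than an attractive one. The sign is opposite to that found at low momentum [1,2].

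*Conclusion.—* We have obtained the scattering time of fast matter waves across the whole weak to strong scattering crossover. The crossover is set by $l_s/\sigma$ for all three disorders, and the statistics determine its position and shape.

Our results are asymptotic. They do not cover slow atoms in weak or moderate disorder, and the bound (6) is not small at the crossover for $k\sigma\le10$. Measurements at larger $k\sigma$ could test the collapse of $\tau_s/\tau_s^{\rm Born}$ onto a function of $V_R\sigma/\hbar v$, as well as the sign of Eq. (12).

---

# Supplemental Material

We give here (I) a representation of the averaged amplitude, (II) the proof of Eqs. (4) and (6), (III) the proof of Eq. (5), (IV) the crossover functions and (V) the first correction.

## I. Stationary representation

We write the disorder as filtered white noise. In the Gaussian case, $U=f*\xi$ with $f\propto e^{-2r^2}$. For speckle, $\mathcal E=(f*\xi_1+if*\xi_2)/\sqrt2$ with $f\propto e^{-r^2}$. In both cases $\|f\|=1$.

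Square-integrable functionals of the noise form a bosonic Fock space, with two species for speckle. The vacuum $\Omega$ is the constant 1, and the scalar product is the disorder average. Each quantum has a coordinate $\mathbf y$, the position of the atom relative to a point of the noise, and a momentum $\mathbf q=-i\nabla_{\mathbf y}$.

For a one-body operator $b$, let $d\Gamma(b)=\sum_jb_j$ and $\Gamma(b)=\prod_jb_j$, where $j$ runs over the quanta. Set $N=d\Gamma(1)$ and $\mathbf P=d\Gamma(\mathbf q)$. The operator $\mathbf P$ acts on stationary random fields as $-i\nabla_{\mathbf r}$. Multiplication by $U(0)$ is

$$U=a(f)+a^\dagger(f)\qquad\text{or}\qquad U=\tfrac12\sum_{j=1,2}\big[a_j(f)^2+2a_j^\dagger(f)a_j(f)+a_j^\dagger(f)^2\big].$$

We omit species indices below.

Let $\psi$ start from $e^{i\mathbf k\cdot\mathbf r}$. The envelope $e^{-i\mathbf k\cdot\mathbf r+i\kappa^2t/2}\psi$ is a stationary field, and its value at the origin is $w(t)=e^{-it\mathcal L}\Omega$. As in the polaron problem [9],

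$$\mathcal L=H_0+\eta U,\qquad H_0=\tfrac12(\mathbf p^2-\kappa^2)=\kappa P_\parallel+\tfrac12\mathbf P^2,\qquad \mathbf p=\mathbf k+\mathbf P.\tag{S1}$$

We have $A(t)=\langle\Omega,w(t)\rangle$. By ergodicity, $A$ is also the spatial average of the envelope, so $\tilde n=|A|^2$.

The operator $\mathcal L$ and its repeated commutators with $1+\mathbf P^2+N^2$ obey the usual bounds of Nelson's commutator theorem [10]. Hence $\mathcal L$ is essentially self-adjoint, and $w(t)$ stays in the domain of every polynomial in $\mathbf P$ and $N$. This justifies the differentiations below.

## II. Straight-line amplitude and its error

Dropping $\mathbf P^2/2$ from $\mathcal L$ gives the solution $w_0(t)=e^{-i\phi}$, with $\phi=\eta\int_0^tU(-\mathbf ks)\,ds$. Its average is $A_0$.

For Gaussian disorder, $\overline{\phi^2}=g^2{\rm Tr}K_L^2$. For speckle, expanding $\mathcal E$ on the eigenfunctions of $K_L$ gives $\phi=g\sum_j\mu_j(|z_j|^2-1)$. Here the $\mu_j$ are the eigenvalues, $\sum_j\mu_j=L$, and the $z_j$ are independent standard complex Gaussians. Averaging gives Eq. (4).

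Duhamel's formula and unitarity give

$$|A-A_0|\le\tfrac12\int_0^t\|\mathbf P^2w_0(s)\|\,ds,\qquad \|\mathbf P^2w_0\|^2=\overline{(\Delta\phi)^2}+\overline{|\nabla\phi|^4}.$$

In two dimensions, $|\Delta e^{-r^2}|\le4e^{-r^2/2}$ and $|\Delta^2e^{-r^2}|\le32e^{-r^2/2}$. Hence $\overline{|\nabla\phi|^2}\le4\Phi$ and $\overline{(\Delta\phi)^2}\le32\Phi$.

Each component $X$ of $\nabla\phi$ is a centered linear or quadratic form of Gaussian variables. Its fourth cumulant is at most $12(\overline{X^2})^2$, so $\overline{X^4}\le15(\overline{X^2})^2$. Therefore $\|\mathbf P^2w_0\|\le6\sqrt\Phi+16\Phi$, which proves Eq. (6).

## III. Uniformity in the disorder strength

Consider a sequence with $\kappa+|\eta|\to\infty$. After passing to a subsequence, either $|g|$ is bounded away from zero or $g\to0$.

In the first case, $|\eta|\to\infty$ and $|\eta|t_*$ is bounded. For $t\le Tt_*$, the quantity $\Phi$ is then bounded and $t\to0$, so Eq. (6) gives Eq. (5).

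It remains to treat the limit

$$\kappa\to\infty,\qquad g\to0,\tag{S2}$$

with no relation between the two rates. Set $t_0=\kappa/\eta^2$, so that $t_*/t_0\to1$. We show that $A$ follows the golden rule over a small fraction of $t_0$, and that $A(t+t')\simeq A(t)A(t')$. Below, $o(1)$ refers to the limit (S2). The constants in $\lesssim$ are independent of $\kappa$, $\eta$, $t$ and the parameter $\lambda$ introduced next.

### A. A priori bounds

Take $\kappa$ large, $|g|\le1$ and $1/\kappa\le\lambda\le1$. Set $u=e^{-\lambda N}w$. For each fixed $m\ge0$,

$$\|(N+1)^mu\|\lesssim\lambda^{-m},\qquad \|(N+1)^mH_0u\|\lesssim|\eta|\lambda^{-m-1},\qquad \|(N+1)^m\mathbf pu\|\lesssim\kappa\lambda^{-m}.\tag{S3}$$

The first bound follows from $\|w\|=1$. For the second, write $H_0w=\mathcal Lw-\eta Uw$. Energy conservation gives $\|\mathcal Lw\|=|\eta|$, while $U$ is bounded by a multiple of $N+1$ and changes $N$ by at most two. The third follows from $\mathbf p^2=\kappa^2+2H_0$ and $|\eta|/\lambda\le\kappa^2$.

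Let $\rho=(1+y^2)^{1/2}$ and $W=\rho^{-3}$. We measure the presence of quanta near the atom by

$$\|\Psi\|_{\rm loc}^2=\langle\Psi,d\Gamma(W)\Psi\rangle.$$

With $\|h\|_W=\|\rho^{3/2}h\|$, the Cauchy–Schwarz inequality and the commutation relations give

$$\|a(h)\Psi\|\le\|h\|_W\|\Psi\|_{\rm loc},\qquad \|a^\dagger(h)\Psi\|\le\|h\|\,\|\Psi\|+\|a(h)\Psi\|.\tag{S4}$$

Both norms are also at most $\|h\|\,\|(N+1)^{1/2}\Psi\|$.

### B. Local estimate

We prove that

$$\kappa\int_0^t\|u\|_{\rm loc}^2\,ds\lesssim\frac1\lambda\Big(\sqrt{1-|A(t)|^2}+\frac t{t_0}\Big).\tag{S5}$$

Write $e^{-\lambda N}Ue^{\lambda N}=U+\lambda Y$. Both $U$ and $Y$ are linear combinations, with bounded coefficients, of terms

$$B=Q\,a(f),\qquad Q\in\{1,\,a(f),\,a^\dagger(f)\},$$

and their adjoints. Introduce the symmetric operator

$$M=i[H_0,d\Gamma(\rho)]=d\Gamma(\nabla\rho)\cdot\mathbf p-\tfrac i2\,d\Gamma(\Delta\rho).$$

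Since $i\partial_tu=(\mathcal L+\eta\lambda Y)u$,

$$\frac d{dt}\langle u,Mu\rangle=\langle u,i[H_0,M]u\rangle+\eta\langle u,i[U,M]u\rangle+2\eta\lambda\,{\rm Im}\langle u,MYu\rangle.\tag{S6}$$

*Free term.* We have

$$i[H_0,M]=\sum_{a,b}p_a\,d\Gamma(\partial_a\partial_b\rho)\,p_b-\tfrac14d\Gamma(\Delta^2\rho).$$

The Hessian of $\rho$ is at least $W$ times the identity, and $|\Delta^2\rho|+|\Delta W|\lesssim W$. Moreover,

$$\sum_ap_a\,d\Gamma(W)\,p_a=\kappa^2d\Gamma(W)+\{H_0,d\Gamma(W)\}+\tfrac12d\Gamma(\Delta W).$$

The anticommutator contributes at most $2\|u\|_{\rm loc}\|N^{1/2}H_0u\|$ in modulus. Using Eq. (S3) and $1/\lambda\le\kappa$, the free term is at least

$$\tfrac12\kappa^2\|u\|_{\rm loc}^2-C|\eta|\kappa\lambda^{-1/2}\|u\|_{\rm loc}.$$

*Disorder terms.* We use $[a(h),d\Gamma(F)]=a(Fh)$ for real functions $F$, and $[a(h),\mathbf P]=a(-i\nabla h)$. They give

$$[a(f),M]=\mathbf p\cdot a(\mathbf h_1)+d\Gamma(\nabla\rho)\cdot a(\mathbf h_2)+a(h_3),$$

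with fixed Schwartz functions $\mathbf h_1,\mathbf h_2,h_3$.

Every term of $[B,M]=Q[a(f),M]+[Q,M]a(f)$ thus has the form $Q'a(h)$, with

$$\|Q'^\dagger u\|\lesssim\|(N+1)^{1/2}\mathbf pu\|+\|(N+1)^{3/2}u\|\lesssim\kappa\lambda^{-1/2}.$$

By Eq. (S4), $|\langle u,[B,M]u\rangle|\lesssim\kappa\lambda^{-1/2}\|u\|_{\rm loc}$. Similarly,

$$|\langle u,MBu\rangle|=|\langle u,B^\dagger Mu\rangle|\le\|Q^\dagger Mu\|\,\|a(f)u\|\lesssim\kappa\lambda^{-3/2}\|u\|_{\rm loc}.$$

Terms $MB^\dagger$ reduce to these two types, since $MB^\dagger=B^\dagger M+[B,M]^\dagger$. The last two terms of Eq. (S6) are therefore $O(|\eta|\kappa\lambda^{-1/2}\|u\|_{\rm loc})$.

Combining the estimates,

$$\frac d{dt}\langle u,Mu\rangle\ge\tfrac14\kappa^2\|u\|_{\rm loc}^2-C\eta^2/\lambda.$$

Since $M\Omega=0$, the expectation vanishes at $t=0$ and satisfies

$$|\langle u,Mu\rangle|\le\|u-A\Omega\|\,\|Mu\|\lesssim\kappa\lambda^{-1}\sqrt{1-|A|^2}.$$

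Integration in time proves Eq. (S5).

### C. Short times

We prove that, for $0\le\delta\le1$,

$$A(\delta t_0)=1-\tfrac12\sqrt\pi\,\delta+O(\delta^{7/6})+o(1).\tag{S7}$$

Take $\lambda=1$ and $t=\delta t_0$, and let $x^2$ be the left side of Eq. (S5). The unit vector $\chi=U\Omega$ contains $\nu$ quanta, with $\nu=1$ for Gaussian disorder and $\nu=2$ for speckle.

We have $\dot A=-i\eta\langle\chi,w\rangle$ and $|\langle\chi,w\rangle|\lesssim\|u\|_{\rm loc}$. Hence $|1-A(s)|\lesssim\sqrt\delta\,x$ for $s\le t$. Equation (S5) then gives $x^2\lesssim(\sqrt\delta\,x)^{1/2}+\delta$, so

$$x\lesssim\delta^{1/6},\qquad |1-A(s)|\lesssim\delta^{2/3}.\tag{S8}$$

The component of $w$ with $\nu$ quanta obeys $i\dot w_\nu=H_0w_\nu+\eta(A\chi+J)$. The remainder $J$ comes from the terms of $U$ that end with $a(f)$, acting on sectors with at most four quanta. Thus $\|J\|\lesssim\|u\|_{\rm loc}$. Solving for $w_\nu$ and integrating $\dot A$ gives

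$$A(t)=1-\eta^2\int_0^tA(s)Z(t-s)\,ds-\eta^2\int_0^t\langle\Xi(t-s),J(s)\rangle\,ds.\tag{S9}$$

Here $\Xi(r)=\int_0^re^{ir'H_0}\chi\,dr'$ and $Z(r)=\int_0^rF(r')\,dr'$, with $F(r)=\langle\chi,e^{-irH_0}\chi\rangle$.

In the state $\chi$, the momentum $\mathbf P$ has density $e^{-q^2/4}/4\pi$. Therefore

$$F(r)=\frac{e^{-\kappa^2r^2/z}}{z}=e^{i\kappa^2r/2}\,\frac{e^{-\kappa^2(1-1/z)/4}}{z},\qquad z=1+2ir.$$

For $r\le1$, we have $|F|\le e^{-\kappa^2r^2/5}$. For $r\ge1$, one integration by parts in the second form gives $|\int_1^rF|\lesssim e^{-\kappa^2/5}$. It follows that $|Z|\lesssim1/\kappa$. By dominated convergence, $\kappa Z(r)\to\sqrt\pi/2$ when $\kappa$ and $\kappa r$ both diverge. Also, $\|\Xi(r)\|^2=2\,{\rm Re}\int_0^rZ\lesssim r/\kappa$.

The last term of Eq. (S9) is thus $O(\delta x)=O(\delta^{7/6})$. Replacing $A(s)$ by 1 in the other integral costs $O(\delta^{5/3})$. Since $\kappa t=\delta/g^2$, we have $\eta^2\int_0^tZ=\sqrt\pi\,\delta/2+o(1)$, uniformly in $\delta\le1$. This proves Eq. (S7).

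### D. Factorization

We prove that, uniformly for $0\le t,t'\le Tt_0$,

$$A(t+t')=A(t)A(t')+o(1).\tag{S10}$$

The method is to show that all quanta of $w(t)$ lie behind the atom. We use a second-quantized cutoff of the kind employed in Ref. [11]. In this subsection, constants may depend on $T$.

Fix $\lambda\in(0,1]$ and set $b=\lambda^2\kappa t_0=\lambda^2/g^2$, which diverges in the limit (S2). Choose two smooth functions with values in $[0,1]$:

- $\vartheta=\vartheta_1(\lambda\mathbf q)$, where $\vartheta_1$ equals 1 near the origin and vanishes outside the unit disk;
- $\zeta$, which vanishes on $(-\infty,1]$ and equals 1 on $[2,\infty)$.

For $0\le s\le t$, define

$$\zeta_s=\zeta\Big(\frac{y_\parallel+\kappa(t-s)}{b}\Big),\qquad \theta_s=\vartheta\,\zeta_s\,\vartheta,\qquad \Theta_s=e^{-2\lambda}\theta_s,\qquad O_s=\Gamma(\Theta_s).$$

Then $0\le O_s\le1$ and $\langle w(0),O_0w(0)\rangle=1$. The operators $\theta_s$ are uniformly bounded in the norm $\|\cdot\|_W$. The derivative of $\langle w(s),O_sw(s)\rangle$ has three parts.

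*Transport.* By construction, $\partial_sO_s+i[\kappa P_\parallel,O_s]=0$.

*Dispersion.* We have $i[\mathbf P^2/2,O_s]=\frac12\{P_\parallel,i[P_\parallel,O_s]\}$. On the sector with $n$ quanta, the inner commutator has norm $\lesssim ne^{-2\lambda n}/b$, and $|P_\parallel|\le n/\lambda$ on its range. This part is therefore $O(\lambda^{-3}/b)$. Its time integral is $O(\lambda^{-5}/\kappa)=o(1)$.

*Disorder.* Let $h_s=(\Theta_s-1)f$. From $a(h)O_s=O_s\,a(\Theta_sh)$, the commutator $[U,O_s]$ is a combination of

$$O_s\,a(h_s),\qquad O_s\,a(\Theta_sf+f)\,a(h_s),\qquad a^\dagger(f)\,O_s\,a(h_s),$$

and their adjoints. Write $O_s=e^{-\lambda N}\Gamma(\theta_s)e^{-\lambda N}$ and move the exponentials onto $w$, which costs bounded factors. By Eq. (S4),

$$\|a^\dagger(h)\Gamma(\theta_s)u\|\le\|h\|+\|a(\theta_sh)u\|\lesssim\|h\|_W(1+\|u\|_{\rm loc}).$$

Hence

$$|\eta\langle w,[U,O_s]w\rangle|\lesssim|\eta|\,\|h_s\|_W\big(\|u\|_{\rm loc}+\|u\|_{\rm loc}^2\big).$$

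We always have $\|h_s\|_W\lesssim1$. If $t-s\ge3\lambda^2t_0$, then $1-\zeta_s$ is supported in $y_\parallel\le-b$. Since $f$ is a Schwartz function, this improves the bound to $\|h_s\|_W\lesssim\lambda+1/b$.

By Eq. (S5), $|\eta|\int_0^t\|u\|_{\rm loc}^2\lesssim|g|/\lambda=o(1)$. On any subinterval $I$ of $[0,t]$, it also gives

$$|\eta|\int_I\|u\|_{\rm loc}\,ds\lesssim\Big(\frac{|I|}{\lambda t_0}\Big)^{1/2}.$$

The last interval of length $3\lambda^2t_0$ and the remaining times thus each contribute $O(\lambda^{1/2})+o(1)$.

Adding the three parts and using $(1-O_t)^2\le1-O_t$, we obtain

$$\|w(t)-\Gamma(\Theta^+)w(t)\|\lesssim\lambda^{1/4}+o(1),\qquad \Theta^\pm=e^{-2\lambda}\vartheta\,\zeta(\pm y_\parallel/b)\,\vartheta.\tag{S11}$$

Complex conjugation combined with $\mathbf y\to-\mathbf y$ commutes with $\mathcal L$ and reverses time. So Eq. (S11) also holds for $w(-t')$, with $\Theta^-$ in place of $\Theta^+$. Therefore

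$$A(t+t')=\langle w(-t'),w(t)\rangle=\langle w(-t'),\Gamma(\Theta^-\Theta^+)w(t)\rangle+O(\lambda^{1/4})+o(1).$$

The two position cutoffs have disjoint supports, so $\|\Theta^-\Theta^+\|\le\|[\vartheta^2,\zeta(y_\parallel/b)]\|\lesssim1/b$. Thus $\Gamma(\Theta^-\Theta^+)$ converges in norm to the projector on $\Omega$, and the scalar product equals $A(t')A(t)+o(1)$. Since $\lambda$ is arbitrary, Eq. (S10) follows.

### E. End of the proof

Take any sequence of times with $t/t_0\to s<\infty$, and fix an integer $n>s$. Equations (S10) and (S7) give

$$A(t)=A(t/n)^n+o(1)=\Big[1-\frac{\sqrt\pi\,s}{2n}+O\big((s/n)^{7/6}\big)\Big]^n+o(1).$$

Letting $n\to\infty$ after the limit (S2) gives $A(t)\to e^{-\sqrt\pi s/2}$.

On the other hand, $\|K_L\|\le\sqrt{2\pi}$ implies $\ln A_0=-\frac12g^2{\rm Tr}K_L^2\,[1+O(g)]$. We also have $g^2L=t/t_0$ and

$$\sqrt\pi L-{\rm Tr}K_L^2=\int_{-\infty}^\infty\min(|r|,L)\,e^{-r^2}dr\in(0,1).\tag{S12}$$

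So $A_0(t)$ has the same limit, and Eq. (5) is proved.

## IV. Crossover functions

*Convergence of $\tau_s$.* For speckle, $|A_0|^2=\prod_j(1+g^2\mu_j^2)^{-1}$. By the min–max principle, each $\mu_j$ is nondecreasing in $L$, and their sum is $L$. Hence $|A_0|^2$ is strictly decreasing, as it also is in the Gaussian case. It tends to zero by Eqs. (S12) and (S13).

As a function of $s=t/t_*$, it depends continuously on $g^2\in[0,\infty]$. It equals $e^{-\sqrt\pi s}$ at $g=0$. At $g^2=\infty$, where $gK_L$ reduces to rank one, it equals $e^{-s^2}$ (Gaussian) or $(1+s^2)^{-1}$ (speckle).

This is a compact family of strictly decreasing curves. Equation (5) therefore implies that the first crossing time of $e^{-D}$ converges with uniformly small relative error. Together with Eq. (3), this gives Eq. (7).

*Gaussian disorder.* Equation (8) follows from Eq. (S12). The condition $R_D=5/4$ sets the integral in Eq. (S12) equal to $\sqrt\pi L/5$. Its positive root is $L\simeq5/\sqrt\pi$, where the integral differs from 1 by less than $10^{-4}$. This gives $g^2\simeq D/4$.

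*Speckle.* We use the standard trace comparison for truncated convolutions [12]. Let $K$ be the convolution with $\gamma$ on the whole line, whose symbol is $S(q)$. Let $h(\mu)=\ln(1+g^2\mu^2)$, so that $-g^2/4\le h''\le2g^2$.

Take an orthonormal eigenbasis $e_j$ of $K_L$. In the state $e_j$, the operator $K$ has mean $\mu_j$ and some variance $v_j$. Taylor's formula gives

$$-\tfrac18g^2v_j\le\langle e_j,h(K)e_j\rangle-h(\mu_j)\le g^2v_j.$$

We have $\sum_j\langle e_j,h(K)e_j\rangle=L\alpha_0$ and $\sum_jv_j=\sqrt\pi L-{\rm Tr}K_L^2<1$. Therefore

$$-g^2/8\le L\alpha_0+\ln|A_0|^2\le g^2,\tag{S13}$$

which proves Eq. (10). The polylogarithm in Eq. (9) follows by expanding the logarithm and continuing analytically in $g^2$. The threshold solves $\sum_{n\ge1}(-x)^{n-1}n^{-3/2}=4/5$ with $x=2\pi g^2$, which gives $x\simeq0.80$.

*Validity of the Born approximation.* Since $h(\mu)\le g^2\mu^2$, the speckle ratio $R_D$ is at least the Gaussian one. Both therefore exceed 1 for $g\ne0$. They are continuous in $g$ and tend to 1 as $g\to0$. The limiting curves above show that they grow linearly in $|g|$ at large $|g|$. Hence $R_D\to1$ if and only if $g\to0$. At fixed $kl_s^{\rm Born}$ we have $g^2\propto\kappa$, so $R_D\propto\sqrt\kappa$ asymptotically.

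## V. First correction for speckle

Applying Duhamel's formula once on each side gives

$$\Big|A(t)-A_0(t)+\frac i2\int_0^t\langle\mathbf Pw_0(s-t),\mathbf Pw_0(s)\rangle\,ds\Big|\le\varepsilon^2.$$

At fixed $g$ and $L$, the right side is $O(\kappa^{-2})$. Inserting $w_0$ and using stationarity,

$$A_1=\frac{ig^2}2\iint_{0<x<x'<L}(x'-x)\;\overline{\nabla U(x)\cdot\nabla U(x')\,e^{-ig\int_0^LU}}\;dx\,dx',$$

where all fields are evaluated on the line along $\mathbf k$.

With the normalized weight $e^{-ig\int_0^LU}/A_0$, the field $\mathcal E$ on $[0,L]$ obeys Wick's theorem. Its covariance is the symmetric kernel $G_L=K_L(1+igK_L)^{-1}$. The transverse derivative of $\mathcal E$ is independent of $\mathcal E$ on the line and has covariance $\gamma$. With $m(x)=G_L(x,x)$, we obtain

$$\frac{A_1}{A_0}=\frac{ig^2}2\iint_{x<x'}(x'-x)\Big\{2\gamma G_L+\partial_x\partial_{x'}\big[G_L^2+m(x)m(x')\big]\Big\}\,dx\,dx'.\tag{S14}$$

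To extract the large-$L$ behavior, note that $\|(1+igK_L)^{-1}\|\le1$. Conjugation by $e^{\beta x}$ changes $K_L$ by $O(\beta)$ in norm, so the conjugated inverse stays bounded for small $|\beta|$, uniformly in $L$ [13]. Writing

$$G_L=K_L-igK_L(1+igK_L)^{-1}K_L$$

then shows that $G_L$ and its derivatives decay exponentially in $|x-x'|$. By the resolvent identity, they converge to those of $G(x-x')$ exponentially fast away from the ends. Likewise, $m(0)=m(L)$ converges exponentially fast as $L\to\infty$.

To identify this last limit, we use $ig\,m(L)=\partial_L\ln\det(1+igK_L)$. The trace comparison of Sec. IV, applied to $h(\mu)=\ln(1+ig\mu)$, gives $\ln\det(1+igK_L)=igG_eL+O(1)$. Thus $m(L)\to G_e$.

Up to $O(1)$, the three terms of the integral in Eq. (S14) are therefore

$$2L\int_0^\infty r\gamma G\,dr,\qquad -L\int_0^\infty r\,(G^2)''\,dr=-L\,G(0)^2,$$

and

$$\int_0^L[m(x)-m(0)]\,[m(L)-m(x)]\,dx\simeq-L\,[G(0)-G_e]^2.$$

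Since $\ln\tilde n=\ln|A_0|^2+(2/\kappa)\,{\rm Re}(A_1/A_0)+O(\kappa^{-2})$, Eq. (12) follows.

At small $g$, we have ${\rm Im}\,G(r)=-\sqrt\pi\,g\,e^{-r^2/4}+O(g^3)$. The imaginary parts of the three terms in Eq. (12) are then $-\frac43\sqrt\pi\,g$, $2\sqrt\pi\,g$ and $0$, up to $O(g^3)$. Hence $\alpha_1=\frac23\sqrt\pi\,g^3+O(g^5)$.
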